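# Nodal Domains of the Ground States of Free Fermions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The systematic study of the zeros of fermionic wave functions began with Ceperley's 1991 paper [Ce]. These zeros supply the boundary conditions in fixed-node quantum Monte Carlo methods. The way they divide the configuration space has been studied in physics, chemistry and numerical analysis; see the survey [FMNR] and the papers [Br], [CJL], [Gl], [Mi1], [Mi2]. On the line, the ground state of $N$ fermions has $N!$ nodal domains. The two nodal domains conjecture asserts that in dimension $d\ge2$ it has only two.

We consider spin-polarized non-interacting fermions in an arbitrary external potential. Let $M$ be a connected smooth Riemannian manifold of dimension $d\ge 2$, not necessarily complete. Let $V\in L^\infty_{loc}(M)$ be real, and suppose that for some $a<1$ and some $b$,
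$$\int V_-f^2\le a\int|\nabla f|^2+b\int f^2,\qquad f\in C_c^\infty(M).\tag{1}$$
Denote by $h$ the Friedrichs extension of $-\Delta+V$. This setting includes closed manifolds, $\mathbb R^d$, and domains with the Dirichlet condition. It also includes Coulomb potentials, for which $M$ is $\mathbb R^3$ with the nuclei removed. The removal deletes a set of codimension three from the configuration space and does not change the number of nodal domains.

Let $\lambda_1\le\lambda_2\le\dots$ be the min-max values of $h$. Fix $N\ge2$ and assume that there are real orthonormal $\phi_1,\dots,\phi_N$ with $h\phi_j=\lambda_j\phi_j$. These functions are $C^1$, and we may take $\phi_1>0$. The bottom of the spectrum of $H=h_1+\dots+h_N$ on antisymmetric functions is $E=\lambda_1+\dots+\lambda_N$.

A *ground state* is a real antisymmetric $\Psi\ne0$ with $H\Psi=E\Psi$. Its *nodal domains* are the connected components of $\{\Psi\neq0\}\subset M^N$. One ground state is the Slater determinant
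$$\Psi(x_1,\dots,x_N)=\det\big(\phi_j(x_i)\big)_{i,j=1}^N.\tag{2}$$
Let $m$ be the number of indices $j\le N$ with $\lambda_j=\lambda_{N+1}$. If $m=0$ (a closed shell), then (2) is the only ground state up to a factor. If $m>0$ (an open shell with $m$ particles), then (2) may depend on the choice of the eigenfunctions, and a general ground state is a superposition of such determinants.

Ceperley [Ce] found two nodal domains numerically for the periodic gas with up to 200 particles. Mitas ([Mi1], [Mi2]) obtained two nodal domains for closed shells of any size when the orbitals can be reduced to monomials, as for the harmonic oscillator, the torus, the sphere and the box. He also treated a number of atomic states. He asked whether the property holds for orbitals that cannot be reduced to monomials ([Mi2], Section IV). He further noted that, even for the periodic gas, open-shell states with more than two domains could not be ruled out ([Mi2], Section III).

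We answer the first question, and settle the second for large $N$. Put $u_j=\phi_j/\phi_1$. We call $\phi_1,\dots,\phi_n$ *one-dimensional* if
$$du_i\wedge du_j\equiv0\quad\text{on }M,\qquad 1\le i,j\le n.\tag{3}$$
This property depends only on the span of $\phi_1,\dots,\phi_n$.

**Theorem 1.** *If $\phi_1,\dots,\phi_N$ are not one-dimensional, then the determinant (2) has exactly two nodal domains.*

**Theorem 2.** *Let $m\ge1$ and $N\ge m(\log_2m+7)$. If $\phi_1,\dots,\phi_{N-m}$ are not one-dimensional, then every ground state has exactly two nodal domains.*

Some hypothesis is needed. For $V=(x^1)^2+N^2(x^2)^2$ on $\mathbb R^2$, the ground state is a Gaussian times $\prod_{i<j}(x_i^1-x_j^1)$, and it has $N!$ nodal domains.

For analytic potentials on $\mathbb R^d$, every exception comes from a separation of variables. Call $r$ a *radial coordinate* if, in suitable Cartesian coordinates, one of the following holds:

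* $x=(r,z)$ with $r\in\mathbb R$ and $z\in\mathbb R^{d-1}$. We then put $k=1$ and $\theta=z$.
* $x=(r\omega,z)$ with $r\ge0$, $\omega\in S^{k-1}$, $z\in\mathbb R^{d-k}$ and $2\le k\le d$. We then put $\theta=(\omega,z)$.

A *ray* is a curve on which $\theta$ is fixed, with $r>0$ in the second case.

**Theorem 3.** *Let $M=\mathbb R^d\setminus\mathcal Z$ with $\mathcal Z$ finite, let $V$ be real analytic on $M$, and let $N\ge3$. Then (2) has either $2$ or $N!$ nodal domains. It has $N!$ if and only if $u_1,\dots,u_N$ are functions of one radial coordinate $r$. In that case, on the rays that avoid $\mathcal Z$,*
$$V=V_0(r)+r^{-2}V_1(\theta)+V_2(\theta),\tag{4}$$
*with $V_1=0$ if $k=1$.*

**Corollary.**

*(a) If $h$ has compact resolvent, then for all sufficiently large $N$ every determinant (2) has exactly two nodal domains.*

*(b) If $M$ is closed and $V$ is bounded, then for all sufficiently large $N$ every ground state has exactly two nodal domains.*

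*(c) For every $N\ge2$, every determinant (2) has exactly two nodal domains when $V=-\sum_aZ_a|x-R_a|^{-1}$ on $\mathbb R^3$, with arbitrary nuclei $R_a$ and charges $Z_a>0$. The same holds for the isotropic oscillator, and for $V=0$ on the sphere, the cube and the cubic torus.*

We make no claim about interacting particles. For superpositions, the case $N<m(\log_2m+7)$ is also left open.

As in [Ce], [Mi1] and [Mi2], we look for cyclic exchanges of three particles that avoid the zeros of $\Psi$. Mitas found them by placing the particles on lines, where his determinants factor explicitly. We rescale $\Psi$ near a point where all particles meet, and then place the particles in clusters on a single curve. For superpositions, a positivity property of Schur functions lets us prescribe the sizes of the clusters, and a divisibility argument finishes the proof.

Section 2 collects the facts we need about tiling, exterior products and Schur functions. Section 3 contains the proofs of the theorems and of the corollary.

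Subscripts label particles and superscripts label coordinates. The symmetric and alternating groups are denoted by $S_N$ and $A_N$.

## 2 Tiling, Exterior Products and Schur Functions

A ground state solves $\Delta\Psi=(U-E)\Psi$ on $M^N$, where $U=\sum_iV(x_i)$ is locally bounded. Hence $\Psi\in W^{2,p}_{loc}$ for all $p<\infty$, and $\Psi\in C^1$. We use Aronszajn's unique continuation theorem [Ar]: a solution of such an equation on a connected manifold that vanishes to infinite order at one point vanishes identically.

The following tiling property is due to Ceperley [Ce]; see [CJL] for a rigorous treatment. We include a proof under our hypotheses.

**Lemma 1.** *The group $S_N$ acts transitively on the nodal domains of any ground state.*

**Proof.** By (1), the form domain $\mathcal Q$ of $H$ is the completion of $C_c^\infty(M^N)$ with respect to
$$\int|\nabla F|^2+\Big(1+\sum_iV_+(x_i)\Big)F^2.$$
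Let $D$ be a nodal domain, say with $\Psi>0$ on $D$. Choose $F_n\in C_c^\infty(M^N)$ converging to $\Psi$ in $\mathcal Q$. The functions $\min(\Psi1_D,F_n^+)$ are Lipschitz, have compact support, are bounded in $\mathcal Q$, and converge to $\Psi1_D$ in $L^2$. So $\Psi1_D\in\mathcal Q$, with gradient $1_D\nabla\Psi$.

Let $\Phi$ equal $\Psi$ on the union of the domains $\sigma D$, $\sigma\in S_N$, and zero elsewhere. Then $\Phi\in\mathcal Q$ is antisymmetric, and the form $\mathcal E$ of $H$ satisfies
$$\mathcal E(\Phi,\Phi)=\mathcal E(\Psi,\Phi)=E\|\Phi\|^2.$$
Thus $\Phi$ is a ground state. Since $\Psi-\Phi$ vanishes on $D$, unique continuation gives $\Phi=\Psi$. ∎

Let $G(D)=\{\sigma\in S_N:\sigma D=D\}$. Odd permutations change the sign of $\Psi$, so $G(D)\subset A_N$. By Lemma 1,
$$\#\{\text{nodal domains of }\Psi\}=N!/|G(D)|.\tag{5}$$

**Definition.** *The blocks of $D$ are the orbits in $\{1,\dots,N\}$ of the group generated by the 3-cycles that belong to $G(D)$.*

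The groups $G(D)$ are conjugate, so the sizes of the blocks do not depend on $D$. A transitive group generated by 3-cycles is the alternating group. Therefore, if there is only one block, then $\Psi$ has exactly two nodal domains.

For a function $f$ of one particle and an antisymmetric function $F$ of $n$ particles, put
$$(f\wedge F)(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^if(x_i)\,F(x_0,\dots,\widehat{x_i},\dots,x_n).$$
The determinant (2) satisfies $\phi_j\wedge\Psi=0$ for all $j\le N$. An arbitrary ground state satisfies
$$\phi_j\wedge\Psi=0,\qquad j\le N-m.\tag{6}$$
Indeed, the $N$-th exterior power of $\phi_j^\perp$ reduces $H$, and on it $H\ge E-\lambda_j+\lambda_{N+1}>E$. So $\Psi$ lies in its orthogonal complement, which consists of the functions $\phi_j\wedge F$.

We need two consequences of the definition. First, if $f\wedge F=0$ and $F(y)\ne0$ for some $y=(y_1,\dots,y_n)$, then
$$f=\sum_{j=1}^nf(y_j)\,\ell_j,\qquad \ell_j(x)=\frac{F(y_1,\dots,y_{j-1},x,y_{j+1},\dots,y_n)}{F(y)}.\tag{7}$$
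Note that $\ell_j(y_i)=\delta_{ij}$. Second, if a linear functional $\Lambda$ is applied in the first variable, then
$$\Lambda(f\wedge F)=(\Lambda f)\,F-f\wedge\Lambda F.\tag{8}$$

Finally, we recall some facts from [Ma], Chapter I. The Schur polynomials are
$$s_\mu(t_1,\dots,t_N)=\frac{\det\big(t_i^{\mu_j+N-j}\big)}{\prod_{i<j}(t_i-t_j)}.$$
In the ring of symmetric functions, the Schur functions $s_\mu$ form an orthonormal basis for the Hall inner product. The products of power sums $p_\nu$ form an orthogonal basis for the same inner product. After restriction to $m$ variables, the $s_\mu$ with more than $m$ parts vanish, and the others remain linearly independent.

**Lemma 2.** *Let $m\ge0$, $q\ge1$ and $qm\le N$. Let $S\neq0$ be a real linear combination of the polynomials $s_\mu(t_1,\dots,t_N)$ in which every $\mu$ has at most $m$ parts. Then $S(\tau)\ne0$ for some real point of the form*
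$$\tau=(\underbrace{w_1,\dots,w_1}_{q},\ \dots,\ \underbrace{w_m,\dots,w_m}_{q},\ \underbrace{0,\dots,0}_{N-qm}).\tag{9}$$

**Proof.** Regard $S$ as the symmetric function with the same Schur coefficients, and write $S=\sum_\nu b_\nu p_\nu$. The substitution (9) sends each power sum $p_j$ to $q\,p_j(w_1,\dots,w_m)$. Hence $S(\tau)=\widetilde S(w_1,\dots,w_m)$, where
$$\widetilde S=\sum_\nu q^{l(\nu)}b_\nu p_\nu$$
and $l(\nu)$ is the number of parts of $\nu$. Now
$$\langle\widetilde S,S\rangle=\sum_\nu q^{l(\nu)}b_\nu^2\,\langle p_\nu,p_\nu\rangle>0.$$
So some $s_\mu$ with at most $m$ parts has a non-zero coefficient in $\widetilde S$. The restriction of $\widetilde S$ to $m$ variables is therefore not zero. ∎

## 3 Proofs of the Main Results

The plan is to produce several nodal domains, each with a prescribed set of 3-cycles in its stabilizer, and to compare them by Lemma 1. They are supplied by the next lemma, in which $m$ is any non-negative integer for which (6) holds.

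**Lemma 3.** *Let $\Psi$ be a ground state satisfying (6), and suppose that $\phi_1,\dots,\phi_{N-m}$ are not one-dimensional. Let $q\ge1$ and $qm\le N$. Divide $\{1,\dots,N\}$ into $m$ consecutive groups of size $q$ and a last group of size $N-qm$. Then there is a nodal domain $D$ such that $G(D)$ contains every 3-cycle supported in a single group.*

We first deduce Theorems 1 and 2.

**Proof of Theorem 1.** The determinant (2) satisfies (6) with $m=0$. Lemma 3 gives $G(D)=A_N$, and (5) applies. ∎

**Proof of Theorem 2.** Put $Q=\lfloor\log_2m\rfloor+4$, so that $N\ge(Q+3)m$. For every $q\le Q$, the last group in Lemma 3 has at least $3m$ elements.

The choice $q=1$ gives a nodal domain with a block of size $N-n$, where $0\le n\le m$. Every nodal domain therefore has one block of size $N-n$, which we call large. Its other blocks have at most $m$ elements each.

Now let $3\le q\le Q$, and take the domain given by Lemma 3. Each group has at least three elements, so it is contained in a block. The last group has more than $m$ elements, so it is contained in the large block. The complement of the large block is thus a union of groups of size $q$. Hence $q$ divides $n$.

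Since $Q\ge4$, it follows that $L=\operatorname{lcm}(1,\dots,Q)$ divides $n$. We bound $L$ by Nair's argument [Na]. For $0\le j\le Q-1$, the integral
$$\int_0^1x^j(1-x)^{Q-1-j}\,dx=\frac1{Q\binom{Q-1}{j}}$$
is an integer combination of $1,\frac12,\dots,\frac1Q$. So
$$L\ge Q\max_j\binom{Q-1}{j}\ge2^{Q-1}>m\ge n.$$
Thus $n=0$, and there is only one block. ∎

**Proof of Lemma 3.** Put $c=N-m$. The hypothesis implies $c\ge3$.

*Step 1: rescaling.* We use the standard blow-up of a solution of an elliptic equation (compare [Be]). Choose $p\in M$ and $i,j\le c$ with $du_i\wedge du_j\ne0$ at $p$. Take normal coordinates centered at $p$ in which $dx^1,dx^2$ span the same plane at $p$ as $du_i,du_j$. Then $\mathcal C=\operatorname{span}(\phi_1,\dots,\phi_c)$ contains functions
$$f_0=1+o(1),\qquad f_1=x^1+o(|x|),\qquad f_2=x^2+o(|x|).\tag{10}$$

Let $\|\Psi\|_\rho$ be the maximum of $|\Psi|$ over $|x_1|,\dots,|x_N|\le\rho$. It is positive by unique continuation. If $\|\Psi\|_{2\rho}/\|\Psi\|_\rho\to\infty$ as $\rho\to0$, then $\Psi$ vanishes to infinite order at $(p,\dots,p)$, which is impossible. So the ratio is bounded along some sequence $\rho_n\to0$.

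Let $B=\{x\in\mathbb R^d:|x|<2\}$. The functions $\Psi_n(x)=\Psi(\rho_nx)/\|\Psi\|_{\rho_n}$ are uniformly bounded on $B^N$. They satisfy $\Delta_{g_n}\Psi_n=O(\rho_n^2)$, where the rescaled metrics $g_n$ converge smoothly to the Euclidean one. By interior estimates, after passing to a subsequence,
$$\Psi_n\to P\quad\text{locally uniformly in }B^N.\tag{11}$$
The limit $P$ is antisymmetric and harmonic, hence real analytic. It is not zero, since $\|P\|_1=1$.

Fix $y\in B^N$ with $P(y)\ne0$, and put $\mathcal C_n=\{f(\rho_n\,\cdot):f\in\mathcal C\}$. This space of functions on $B$ has dimension $c$. To see this, suppose that an element of $\mathcal C$ vanishes on an open set. Applying $h$ repeatedly shows that its component in each eigenspace vanishes there too, and unique continuation makes each component zero.

By (6), $f\wedge\Psi_n=0$ for $f\in\mathcal C_n$. For large $n$, formula (7) shows that $f\mapsto(f(y_1),\dots,f(y_N))$ maps $\mathcal C_n$ onto a $c$-dimensional subspace of $\mathbb R^N$. Along a further subsequence these subspaces converge to a $c$-dimensional subspace $Y$. Define $\ell_j$ by (7) with $F=P$, and put
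$$\mathcal C_\infty=\Big\{\sum_ja_j\ell_j:\ a\in Y\Big\}.$$
This is a $c$-dimensional space of analytic functions on $B$, each determined by its values at $y_1,\dots,y_N$. By (7) and (11), each element of $\mathcal C_\infty$ is a locally uniform limit of elements of $\mathcal C_n$. By (10), so are $1$, $x^1$ and $x^2$. Hence
$$f\wedge P=0\qquad\text{for }f\in\mathcal C_\infty\text{ and for }f=1,\ x^1,\ x^2.\tag{12}$$

It is enough to find a component of $\{P\ne0\}$ that is invariant under the required 3-cycles. Indeed, choose a point in that component, and join it by paths in the component to its images under these cycles. By (11), $\Psi_n$ has no zeros on these finitely many paths when $n$ is large. Scaling back gives the domain $D$.

*Step 2: the curve.* Let $\Lambda_0f=f(0)$, $\Lambda_1f=\partial_1f(0)$ and $\Lambda_2f=\partial_2f(0)$. These functionals are dual to $1,x^1,x^2$. Suppose that $F\neq0$ and $f\wedge F=0$. By (8), $\Lambda f=1$ implies $\Lambda F\ne0$, while $\Lambda f=0$ implies $f\wedge\Lambda F=0$. Applying this three times to (12) gives $\Lambda_2\Lambda_1\Lambda_0P\ne0$. So there are $v_4,\dots,v_N\in B$ with
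$$\frac{\partial^2P}{\partial x_2^1\,\partial x_3^2}(0,0,0,v_4,\dots,v_N)\ne0.\tag{13}$$

Choose a polynomial curve $\gamma:I\to B$, with $I$ an open interval, that passes through all the points $y_j$ and $v_j$, and passes through $0$ with velocity $e_1$. To obtain one, take a smooth curve on a compact interval with these properties. Approximate it in $C^1$ by a polynomial, and restore the finitely many conditions by adding a small interpolation polynomial. The curve need not be injective.

The function $P_\gamma(t)=P(\gamma(t_1),\dots,\gamma(t_N))$ is analytic and antisymmetric on $I^N$, and is not identically zero. Hence
$$P_\gamma(t)=\Theta(t)\prod_{i<j}(t_i-t_j),$$
where $\Theta\not\equiv0$ is analytic and symmetric. By (13), the analytic function
$$T(t;t_4,\dots,t_N)=\frac{\partial^2}{\partial\xi\,\partial\eta}P\big(\gamma(t),\gamma(t+\xi),\gamma(t)+\eta e_2,\gamma(t_4),\dots,\gamma(t_N)\big)\Big|_{\xi=\eta=0}$$
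is not identically zero either. So $T\neq0$ on a dense subset of $I^{N-2}$.

*Step 3: a point with prescribed clusters.* The curve passes through $y_1,\dots,y_N$, so the analytic functions $f\circ\gamma$, $f\in\mathcal C_\infty$, form a space of dimension $c$. The Wronskian of a basis is therefore not identically zero. Shift the parameter so that it does not vanish at $t=0$. Then the space contains functions
$$g_i(t)=t^i+O(t^c),\qquad 0\le i<c,$$
and $g_i\wedge P_\gamma=0$ by (12).

Let $P_0$ and $S$ be the lowest non-zero homogeneous terms of the Taylor series at the origin of $P_\gamma$ and $\Theta$, respectively. Then $P_0=S\prod_{i<j}(t_i-t_j)$. Taking the lowest terms in $g_i\wedge P_\gamma=0$ gives $t^i\wedge P_0=0$.

Expand $P_0$ in the determinants $\det(t_a^{\,j})_{1\le a\le N,\ j\in J}$, where $J$ runs over sets of $N$ non-negative integers. Exterior multiplication by $t^i$ kills those with $i\in J$ and maps the others to linearly independent polynomials. So every $J$ occurring in $P_0$ contains $0,\dots,c-1$. Equivalently, $S$ is a combination of Schur polynomials with at most $N-c=m$ parts.

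By Lemma 2, $S$ is non-zero at a point of the form (9). Multiplying this point by a small positive number, we obtain $\tau\in I^N$ of the form (9) with $\Theta(\tau)\ne0$.

*Step 4: the exchanges.* We show that one component of $\{P\ne0\}$ is invariant under all 3-cycles $(i\,j\,l)$ with $\tau_i=\tau_j=\tau_l$. This will finish the proof. Since $\Theta$ is symmetric, we may relabel the particles so that $\tau_1\le\dots\le\tau_N$. For small $\delta>0$, the function $P_\gamma$ has no zeros on the non-empty convex set
$$\mathcal O=\{t:\ t_1<\dots<t_N,\ \ |t_j-\tau_j|<\delta\text{ for all }j\}.$$
Thus all configurations $(\gamma(t_1),\dots,\gamma(t_N))$ with $t\in\mathcal O$ lie in one component $D_0$ of $\{P\ne0\}$.

The cycles on three consecutive indices generate the alternating group of an interval of indices. So it suffices to treat the cycle $(i\ \,i{+}1\ \,i{+}2)$ when $\tau_i=\tau_{i+1}=\tau_{i+2}$.

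Choose $t$ with $|t_j-\tau_j|<\delta$ for all $j$, with $t_i=t_{i+1}=t_{i+2}=t_*$, and with all other inequalities $t_j<t_{j+1}$ strict. By Step 2, we can also require $T\ne0$ at $t_*$ and the remaining $N-3$ parameters. Freeze the corresponding $N-3$ particles on the curve.

For $z=(\xi,\eta)$ near $0\in\mathbb R^2$, put $\Gamma(z)=\gamma(t_*+\xi)+\eta e_2$. Let $F(z_1,z_2,z_3)$ be the value of $P$ when the particles $i,i+1,i+2$ are at $\Gamma(z_1),\Gamma(z_2),\Gamma(z_3)$. This function is analytic and antisymmetric. An antisymmetric polynomial of degree at most two in three points of the plane is a multiple of
$$\mathcal A=\det(z_2-z_1,\ z_3-z_1).$$
Therefore, as $\varepsilon\to0$,
$$F_\varepsilon(z_1,z_2,z_3):=\varepsilon^{-2}F(\varepsilon z_1,\varepsilon z_2,\varepsilon z_3)\longrightarrow\kappa\mathcal A\tag{14}$$
in $C^1$ on compact sets. Here $\kappa=\partial_{\xi_2}\partial_{\eta_3}F(0)=\pm T\ne0$.

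Consider the triples $\zeta(\eta)=\big((-1,0),(0,\eta),(1,0)\big)$, for which $\mathcal A=-2\eta$. For small $\varepsilon$, the triple $\varepsilon\zeta(0)$ corresponds to a point of $\mathcal O$, so $F_\varepsilon(\zeta(0))\ne0$. By (14), $F_\varepsilon(\zeta(\eta))$ is strictly monotone on $[-1,1]$. It therefore has no zeros on at least one of the intervals $[0,1]$ and $[-1,0]$. So $D_0$ contains the configuration corresponding to $\varepsilon\zeta(1)$ or the one corresponding to $\varepsilon\zeta(-1)$.

The triples with a given sign of $\mathcal A$ form a connected set, homeomorphic to $\mathbb R^2\times GL_2^+(\mathbb R)$. A cyclic shift preserves $\mathcal A$. Hence we can fix two paths in $\{\mathcal A\ne0\}$ that join $\zeta(1)$ and $\zeta(-1)$ to their respective cyclic shifts. By (14), $F_\varepsilon$ has no zeros on either path when $\varepsilon$ is small.

Thus $D_0$ contains a configuration together with its image under the 3-cycle, and so is invariant under that cycle. ∎

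**Proof of Theorem 3.** Suppose first that all $u_j$ are functions of a radial coordinate $r$. Then (2) vanishes whenever $r(x_i)=r(x_j)$ for some $i\ne j$. The order of $r(x_1),\dots,r(x_N)$ is thus constant on each nodal domain. So $G(D)$ is trivial, and (5) gives $N!$ domains.

By Theorem 1, it remains to show that if $\phi_1,\dots,\phi_N$ are one-dimensional, then such an $r$ exists and (4) holds. The $u_j$ are analytic on the connected set $M$ and satisfy
$$\Delta u_j+2\nabla\log\phi_1\cdot\nabla u_j=-(\lambda_j-\lambda_1)u_j.\tag{15}$$
Put $u=u_2$. On a small open set where $\nabla u\ne0$, condition (3) makes every $u_j$ an analytic function of $u$. Write $u_3=f(u)$. The function $f$ is not affine, because $\phi_1,\phi_2,\phi_3$ are analytic and linearly independent. Shrink the set so that $f''\ne0$. Equation (15) gives
$$f''(u)\,|\nabla u|^2=(\lambda_2-\lambda_1)\,uf'(u)-(\lambda_3-\lambda_1)f(u).$$
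Hence $|\nabla u|$ is locally a function of $u$; such functions are called transnormal [Wa]. We can therefore write $u=g(t)$ locally, with $t$ analytic and $|\nabla t|=1$.

Since $(\nabla^2t)\nabla t=0$, the integral curves of $\nabla t$ are straight. Let $\Sigma$ be a small connected piece of a level set, say $\{t=0\}$, with unit normal $\mathbf n=\nabla t$. For $y\in\Sigma$ and small $s$,
$$\nabla u\big(y+s\mathbf n(y)\big)=\alpha(s)\,\mathbf n(y),\tag{16}$$
where $\alpha=g'$ and $\alpha(0)\ne0$.

We claim that, after shrinking, $\Sigma$ has constant principal curvatures. For $R\in\mathcal Z$, the points of $\Sigma$ whose normal line contains $R$ form an analytic subset of $\Sigma$. If this subset is all of $\Sigma$, then $|y-R|$ is constant on $\Sigma$, and the claim holds. Otherwise each of these subsets is nowhere dense, and we shrink $\Sigma$ so that no normal line meets $\mathcal Z$.

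In the latter case $\alpha$ extends analytically to $\mathbb R$, by restricting $\nabla u$ to one normal line. By analyticity, (16) holds on $\Sigma\times\mathbb R$. Differentiate it in a principal direction $e$, for which $\partial_e\mathbf n=\varkappa e$:
$$(1+s\varkappa)\,(\nabla^2u)\,e=\alpha(s)\,\varkappa\,e.$$
If $\varkappa\ne0$, then $\alpha(-1/\varkappa)=0$. The zeros of $\alpha$ form a countable set. The ordered principal curvatures are thus continuous functions with countably many values, so they are constant. This proves the claim.

By the theorem of Levi-Civita and Segre ([CR], Chapter 3), a connected hypersurface of $\mathbb R^d$ with constant principal curvatures is an open subset of a hyperplane, a sphere or a spherical cylinder. So near $\Sigma$ we have $t=\pm(r-r_0)$ for a radial coordinate $r$.

Let $X$ generate a translation in $z$ or a rotation in $\omega$. Then $Xu_j=0$ near $\Sigma$, and hence on all of $M$. These fields span the tangent spaces of the level hypersurfaces of $r$. Those hypersurfaces are connected, and all but finitely many of them avoid $\mathcal Z$. By continuity, every $u_j$ is a function of $r$ on $M$.

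Writing $u=w(r)$ in (15), we get
$$w''+\Big(\frac{k-1}r+2\,\partial_r\log\phi_1\Big)w'=-(\lambda_2-\lambda_1)w.$$
The zeros of $w'$ along a ray avoiding $\mathcal Z$ are isolated, so $\partial_r\log\phi_1$ depends only on $r$. On the rays avoiding $\mathcal Z$, the function $\phi_1$ is therefore the product of a function of $r$ and a function of $\theta$. Substituting this in $V=\lambda_1+\Delta\phi_1/\phi_1$ gives (4). ∎

**Proof of the Corollary.** (a) Take a small ball $B'$ on which $du_2\ne0$. The map $f\mapsto du_2\wedge d(f/\phi_1)$ is continuous from the form domain of $h$ to $L^2(B')$. It is non-zero at $f=\phi_1\chi$ for a suitable $\chi\in C_c^\infty(B')$. The eigenfunctions span a dense subspace of the form domain, so the map is non-zero on some eigenspace. Theorem 1 applies as soon as that eigenspace is completely filled.

(b) The counting function of $-\Delta$ equals $C\lambda^{d/2}+O(\lambda^{(d-1)/2})$ with $C>0$, by [Ho]. The eigenvalues of $h$ differ from those of $-\Delta$ by at most $\|V\|_\infty$. Hence the multiplicity of $\lambda_N$, and with it $m$, is $O(N^{1-1/d})$. For large $N$, the proof of (a) shows that $\phi_1,\dots,\phi_{N-m}$ are not one-dimensional. Theorem 1 applies if $m=0$, and Theorem 2 applies if $m\ge1$.

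(c) For $N=2$ the claim follows from (5). Let $N\ge3$.

Suppose that the determinant for a Coulomb potential has more than two nodal domains. By Theorem 3, (4) holds. The difference of the values of $V$ at the same $r$ on two rays avoiding the nuclei is then $\beta_1r^{-2}+\beta_2$. Since $V\to0$ at infinity, $\beta_2=0$. Since $V=O(1/r)$ as $r\to0$ on each such ray, $\beta_1=0$. So $V$ depends only on $r$.

As $V$ is negative and tends to zero at infinity, the level sets of $r$ are bounded, and $k=3$. A radial potential with finitely many singular points can be singular only at the center, so there is a single nucleus there. Then $\phi_1$ is radial, and hence so are $\phi_2$ and $\phi_3$. This is impossible, because the second level of the hydrogen atom has dimension four and contains only one radial function up to a factor.

For the oscillator and the sphere, $u_2$ and $u_3$ are independent linear forms in the Cartesian coordinates. For the cube $(0,\pi)^d$ they are independent linear forms in $\cos x^1,\dots,\cos x^d$. Theorem 1 applies in each case.

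On $(\mathbb R/2\pi\mathbb Z)^d$, the second eigenspace consists of the sums $\sum_ia_i(x^i)$ with $a_i\in\operatorname{span}(\cos,\sin)$. Let $f=\sum a_i$ and $g=\sum b_i$ be linearly independent with $df\wedge dg\equiv0$, so that
$$a_i'(x^i)\,b_j'(x^j)=a_j'(x^j)\,b_i'(x^i),\qquad i\ne j.$$
If two of the $a_i$ are non-zero, separation of variables makes $g$ a multiple of $f$. So $f$ depends on a single coordinate $x^i$, and the same identity shows that $g$ depends only on $x^i$ as well.

The eigenspace has dimension $2d\ge4$. Hence (3) can hold only if $N=3$ and the orbitals span $1,\cos x^i,\sin x^i$. In that case (2) is a multiple of the oriented area of a triangle inscribed in a circle. Rotating an equilateral triangle by $2\pi/3$ shows that $G(D)=A_3$, so there are again two nodal domains. ∎
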